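\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\mon}{mon}
\newcommand{\klTree}{\textsc{$(k,l)$-Tree}}
\newcommand{\kIST}{\textsc{$k$-IST}}
\newcommand{\kPath}{\textsc{$k$-Path}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}

\title{Spotting Trees with a Single Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"orklund, Kamat, Kowalik and Zehavi proved that a $k$-vertex tree with exactly $l$ leaves can be found in an undirected graph by a Monte-Carlo algorithm in $O^*(1.657^k2^{l/2})$ time and polynomial space. We give a short, self-contained proof of this theorem. The core of the original proof is a three-case pairing of ordered, labelled branching walks. We replace it by one operation, which exchanges the ends of two edges and involves no labels, no ordering of the nodes and no case distinction. The base of the running time, $4/(1+\sqrt2)$, is read off from the binomial theorem.
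\end{abstract}

\section{Introduction}

The \klTree{} problem asks whether an undirected graph $G$ on $n$ vertices has a subtree with $k$ vertices of which exactly $l$ are leaves. The case $l=2$ is \kPath, and if moreover $k=n$ it is \textsc{Hamiltonian Path}. The problem also serves as a subroutine for \textsc{$k$-Internal Spanning Tree} (\kIST), where one looks for a spanning tree with at least $k$ internal vertices.

Bj\"orklund, Kamat, Kowalik and Zehavi~\cite{BKKZ} solved \klTree{} in randomized time $O^*(1.657^k2^{l/2})$ and polynomial space, where $O^*$ suppresses polynomial factors. This paper gives a simpler proof of their theorem. The only outside result it uses is the Schwartz--Zippel lemma.

\subsection{Related Work}

Cohen et al.~\cite{Cohen} solved \klTree{} in time $O^*(6.14^k)$. Daligault~\cite{Daligault} and Zehavi~\cite{Zehavi} reached randomized time $O^*(2^k)$, the bound that the multilinear detection technique of Koutis~\cite{Koutis} and Williams~\cite{Williams} gives for \kPath.

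For undirected paths, the base was lowered to $1.657$ by Bj\"orklund~\cite{Bjorklund} for $k=n$ and by Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK} for all $k$. These algorithms split the vertices at random into two parts and pay only to exclude repeated vertices in the first part and repeated edges inside the second. The remaining bad walks cancel in characteristic two, by reversal of a closed subwalk. The extension to trees in~\cite{BKKZ} uses the branching walks of Nederlof~\cite{Nederlof}, and its authors single out the cancellation as the main difficulty. Eiben, Koana and Wahlstr\"om~\cite{EKW} later reworked the bound for paths by keeping the enumerating polynomial apart from the sieve applied to it. We follow them in this respect. We know of no earlier simplification of the proof for trees.

For \kIST, the bound obtained in~\cite{BKKZ} is $O^*(\min\{3.455^k,1.946^n\})$. Bj\"orklund, Kaski and Koutis~\cite{BKKoutis} improved the first term to $O^*(2^k)$.

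Very recently, subexponential parameterized algorithms were announced for undirected \kPath~\cite{ALSX} and for \textsc{Max Leaf Spanning Tree}~\cite{KPSXZ}. They rest on newly reported subexponential algorithms for tensor contraction and for counting satisfying assignments, and we make no use of them.

\subsection{Our Contribution}

We keep the plan of~\cite{BKKZ}: branching walks, a random bipartition, and the same set of elements to be sieved. What is new is the proof that the plan works.

\heading{One switch instead of three cases}
In~\cite{BKKZ}, a walk that repeats a vertex is cancelled by exchanging two labels, by reversing the path from a node to a descendant, or by swapping two subtrees. Each case has its own tie-breaking rule. The last two are followed by a renumbering of the nodes and a transfer of the labels, and one has to check that the cases do not interfere.

We use two observations. First, once the edge directions are forgotten, the reversal and the swap are the same operation: the first and last edges of a path exchange their outer ends. (For Euler tours this is Kotzig's transformation~\cite{Kotzig}.) Second, the operation does not change the forest that remains when all copies of the repeated vertex are deleted. If the two edges are chosen by looking at this forest, the operation is automatically its own inverse. This is Lemma~\ref{lem:switch}. It mentions neither labels nor the bipartition. Labels appear only inside the standard test for multilinear monomials, which we reprove in a few lines.

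\heading{The running time}
Lemma~\ref{lem:prob} is the argument of~\cite{BKKZ} that compares a bipartition with its mirror image. We then choose the parameter as the index of the largest term in the expansion of $(1+\sqrt2)^{k-1}$. This removes Stirling's formula and the numerical optimization.

\medskip
Section~\ref{sec:trees} contains the whole proof, ending with Theorem~\ref{thm:main}. Section~\ref{sec:ist} derives the consequence for \kIST.

\subsection{Notation}

The host graph $G=(V,E)$ is simple and undirected, $V=[n]=\{1,\dots,n\}$, and $N(v)$ is the set of neighbors of $v$. A \emph{leaf} of a tree $T$ is a vertex of degree one, and $L(T)$ is the set of leaves. A \emph{$(k,l)$-tree} is a subtree of $G$, not necessarily induced, with $k$ vertices and $l$ leaves. In \klTree{} we assume $2\le l\le k\le n$, as the other cases are trivial. A monomial is \emph{$Z$-multilinear} if no variable from the set $Z$ occurs in it more than once.

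\section{Finding Trees on $k$ Vertices with $l$ Leaves}\label{sec:trees}

We write down a polynomial that sums over homomorphic images of trees, show that its multilinear terms come exactly from subtrees, and sieve for these terms.

\subsection{Branching Walks}

A \emph{branching walk from $s\in V$} is a pair $B=(T,h)$, where $T$ is a tree rooted at one of its leaves and $h\colon V(T)\to V$ sends the root to $s$, sends edges to edges, and is injective on the neighbors of each vertex of $T$. The vertices of $T$ are called \emph{nodes}, and a node $a$ \emph{lies over} $h(a)$. We identify two walks if they differ only in the names of their nodes.

The walk is \emph{simple} if $h$ is injective. Thus the simple walks from $s$ are the subtrees of $G$ that have $s$ as a leaf. The walk is \emph{clean} if distinct edges have distinct images and distinct leaves have distinct images.

\begin{lemma}\label{lem:switch}
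The branching walks from $s$ that are clean but not simple can be split into pairs $(T,h)$, $(T',h)$ in which $T$ and $T'$ have the same nodes, the same leaves and the same set of edge images.
\end{lemma}

\begin{proof}
Let $(T,h)$ be clean and not simple. Let $v$ be the smallest vertex with at least two nodes over it, and let $A=h^{-1}(v)$. Since $G$ has no loops, no two nodes of $A$ are adjacent. Call two distinct edges of $T$ \emph{linked} if they join $A$ to the same component of $T-A$. Such edges exist: take the first and the last edge of a shortest path between two distinct nodes of $A$.

Select the linked pair whose pair of images is lexicographically smallest. Write it as $aa'$, $bb'$ with $a,b\in A$. The nodes $a'$ and $b'$ are connected in $T-A$, and $T$ has no cycle, so $a\ne b$. Obtain $T'$ by the \emph{switch}
\[
aa',\ bb'\quad\longmapsto\quad ba',\ ab'.
\]

\emph{The result is a walk of the same kind.}
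Deleting $aa'$ and $bb'$ from $T$ leaves three components: one with $a$, one with $b$, and one with $a'$ and $b'$. The new edges join the third to the other two, so $T'$ is a tree. No degree changes. As $h(a)=h(b)$, we have $h(ba')=h(aa')$ and $h(ab')=h(bb')$. So $h$ is still injective on edges, and hence on the neighbors of each node. Therefore $(T',h)$, with the same root, is a clean branching walk that is not simple.

\emph{Switching twice restores $T$.}
The switch changes neither $v$, nor $A$, nor the forest $T-A$, nor the images of the edges that join $A$ to any given component of this forest. Hence in $T'$ the rule selects $ba'$ and $ab'$, and switches them back. The rule does not depend on the names of the nodes.

\emph{The two walks are different.}
The nodes $a$ and $b$ have the same image, so they are not both leaves. By symmetry, assume that $a$ has a neighbor $a''\ne a'$ in $T$. The edges $aa''$ and $aa'$ of $T$ share a node. The only edges of $T'$ with these two images are $aa''$ and $ba'$, and they are disjoint.
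\end{proof}

\subsection{The Polynomial}

Fix a bipartition $V=V_1\cup V_2$. Take a variable $x_e$ for each $e\in E$ and a variable $y_v$ for each $v\in V$. The \emph{sieved} variables are
\[
Z=\{y_v : v\in V\}\cup\{x_e : e\in E,\ e\subseteq V_2\}.
\]
The monomial of a branching walk $B=(T,h)$ is
\[
\mon(B)=\prod_{e\in E(T)}x_{h(e)}\prod_{a\in L(T)\cup h^{-1}(V_1)}y_{h(a)}.
\]
If $B$ is a subtree $T$ of $G$, the degree of $\mon(B)$ in $Z$ is the size of the set
\[
\la(T)=L(T)\cup\bigl(V(T)\cap V_1\bigr)\cup\{e\in E(T): e\subseteq V_2\}
\]
of its labellable elements, as they are called in~\cite{BKKZ}.

For $s\in V$ and $1\le i\le 2k$, let $P_{s,i}$ be the sum over $\mathrm{GF}(2)$ of $\mon(B)$, taken over all branching walks $B$ from $s$ that have $k$ nodes, $l$ leaves and a monomial of degree $i$ in $Z$. Its total degree is less than $2k$.

\begin{lemma}\label{lem:poly}
The polynomial $P_{s,i}$ has a $Z$-multilinear monomial if and only if $G$ has a $(k,l)$-tree $T$ with $s\in L(T)$ and $|\la(T)|=i$.
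\end{lemma}

\begin{proof}
A walk that is not clean has no $Z$-multilinear monomial. Indeed, two leaves over $v$ give the factor $y_v^2$, and two edges over $e\subseteq V_2$ give $x_e^2$. If two edges lie over $uv$ with $u\in V_1$, then their ends over $u$ are distinct, because no node has two neighbors over $v$. This gives $y_u^2$.

The clean walks that are not simple cancel by Lemma~\ref{lem:switch}, since paired walks have the same monomial and the same numbers of nodes and leaves. There remain the simple walks, that is, the trees in the statement. Their monomials are multilinear, and they are pairwise distinct because they list the edges.
\end{proof}

\subsection{Evaluating the Polynomial}

\begin{lemma}\label{lem:eval}
The polynomial $P_{s,i}$ can be evaluated with polynomially many operations in any field $F$ of characteristic two.
\end{lemma}

\begin{proof}
Let $\lambda$ be a new variable. For adjacent vertices $u,v$, let $Q^d_{u,v}$ be the sum of $\lambda^{|L(T)|-1}\mon(B)/y_u$ over the walks $B=(T,h)$ from $u$ of height at most $d$ in which the child of the root lies over $v$. In other words, we omit the contribution of the root. The child is either a leaf, or it has one branch for each vertex $w$ in a nonempty subset of $N(v)\setminus\{u\}$, and these branches can be chosen independently. Hence $Q^0_{u,v}=0$ and
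\[
Q^d_{u,v}=x_{uv}\Biggl(\lambda y_v+\bar y_v\Bigl(\prod_{w\in N(v)\setminus\{u\}}\bigl(1+Q^{d-1}_{v,w}\bigr)-1\Bigr)\Biggr),
\]
where $\bar y_v=y_v$ for $v\in V_1$ and $\bar y_v=1$ for $v\in V_2$.

Given values in $F$ for the variables, multiply the value of every $x_e$ by an indeterminate $\kappa$ and the value of every variable in $Z$ by an indeterminate $\mu$. Run the recurrence in $F[\kappa,\lambda,\mu]$, dropping all terms with an exponent above $2k$. The value of $P_{s,i}$ is the coefficient of $\kappa^{k-1}\lambda^{l-1}\mu^i$ in $y_s\sum_{v\in N(s)}Q^{k-1}_{s,v}$.
\end{proof}

\subsection{An Algorithm for a Fixed Bipartition}

The Schwartz--Zippel lemma~\cite{DL,Schwartz,Zippel} states that a nonzero polynomial of total degree at most $D$ over a finite field $F$ vanishes at a uniformly random point with probability at most $D/|F|$. It yields the following well-known sieve~\cite{BHKK,BKKowalik,EKW}.

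\begin{lemma}\label{lem:sieve}
Let $P$ be a polynomial over $\mathrm{GF}(2)$ of total degree at most $D$ that is homogeneous of degree $i$ in a set $Z$ of its variables. Let $F$ be a finite field of characteristic two with $|F|\ge 2D$. There is a test, using $2^i$ evaluations of $P$ over $F$ and polynomial space, that accepts with probability at least $1/2$ if $P$ has a $Z$-multilinear monomial, and never accepts otherwise.
\end{lemma}

\begin{proof}
Take new variables $t_{z,j}$ for $z\in Z$ and $j\in[i]$. For $J\subseteq[i]$, let $P_J$ arise from $P$ by substituting $\sum_{j\in J}t_{z,j}$ for each $z\in Z$, and let $\hat P=\sum_{J\subseteq[i]}P_J$. A monomial $m\,z_1\cdots z_i$ of $P$, with $z_1,\dots,z_i\in Z$, contributes to $\hat P$ the sum
\[
m\sum_{\ell\colon[i]\to[i]}2^{\,i-|\ell([i])|}\prod_{p=1}^i t_{z_p,\ell(p)}
\;=\;m\det\bigl(t_{z_p,j}\bigr)_{p,j\in[i]},
\]
because in characteristic two only the bijections $\ell$ remain and signs do not matter. If a variable $z_p$ repeats, the determinant has two equal rows and vanishes. Otherwise the contribution is nonzero, and each of its terms determines the original monomial, so nothing cancels it. Thus $\hat P\ne0$ exactly when $P$ has a $Z$-multilinear monomial. The test evaluates $\hat P$ at a random point, one set $J$ at a time, and accepts if the value is nonzero.
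\end{proof}

\begin{lemma}\label{lem:fixed}
Given a bipartition $V=V_1\cup V_2$ and an integer $r\le 2k$, one can test in $O^*(2^r)$ time and polynomial space whether $G$ has a $(k,l)$-tree $T$ with $|\la(T)|\le r$. The test has no false positives, and has false negatives with probability at most $1/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sieve} to $P_{s,i}$ for all $s\in V$ and $i\in[r]$, over the smallest field of characteristic two with at least $4k$ elements. Accept if some run accepts. Lemma~\ref{lem:poly} gives the correctness, and Lemma~\ref{lem:eval} gives the time and space bounds.
\end{proof}

The bounds of~\cite{BKKZ} for colored graphs use their sieve only through this statement, so the proof above serves for them as well.

\subsection{The Random Bipartition Algorithm}

Now put each vertex in $V_1$ or $V_2$ independently with probability $1/2$.

\begin{lemma}\label{lem:prob}
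For every $(k,l)$-tree $T$ and every integer $c$ with $0\le c\le k-1$,
\[
\Pr\Bigl(|\la(T)|\le k+\frac{l-c}{2}\Bigr)\ge 2^{-k}\binom{k-1}{c}.
\]
\end{lemma}

\begin{proof}
Fix a set of $c$ edges of $T$. As $T$ is a tree, exactly two of the $2^k$ ordered bipartitions of $V(T)$ cut precisely these edges, and they differ by exchanging $V_1$ and $V_2$. Every leaf belongs to $\la(T)$ under both. Every other vertex, and every uncut edge, belongs to it under exactly one. So the two values of $|\la(T)|$ add up to
\[
2l+(k-l)+(k-1-c)<2k+l-c,
\]
and the smaller one is below $k+(l-c)/2$. Different sets of $c$ edges give different bipartitions.
\end{proof}

\begin{theorem}[Bj\"orklund, Kamat, Kowalik and Zehavi~\cite{BKKZ}]\label{thm:main}
A $(k,l)$-tree can be found by a Monte-Carlo algorithm in $O^*(1.657^k2^{l/2})$ time and polynomial space. The algorithm has no false positives, and if a $(k,l)$-tree exists, it returns one with probability at least $2/3$.
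\end{theorem}

\begin{proof}
Choose $c\in\{0,\dots,k-1\}$ to maximize $\binom{k-1}{c}2^{c/2}$. By the binomial theorem these $k$ numbers add up to $(1+\sqrt2)^{k-1}$, so
\[
\binom{k-1}{c}2^{c/2}\ge\frac{(1+\sqrt2)^{k-1}}{k}.
\]
Let $r=\lfloor k+(l-c)/2\rfloor$ and $p=2^{-k}\binom{k-1}{c}$. Run the test of Lemma~\ref{lem:fixed} on $\lceil 2/p\rceil$ independent random bipartitions, and accept if some run accepts. There are no false positives. If a $(k,l)$-tree exists, each run accepts with probability at least $p/2$ by Lemma~\ref{lem:prob}, so all of them fail with probability at most $1/e$. The space is polynomial, and up to a polynomial factor the time is
\[
\frac{2^r}{p}\le\frac{4^k\,2^{l/2}}{\binom{k-1}{c}2^{c/2}}
=O^*\biggl(\Bigl(\frac{4}{1+\sqrt2}\Bigr)^k2^{l/2}\biggr),
\qquad\text{where}\quad\frac{4}{1+\sqrt2}=1.65685\ldots
\]

To find a tree, reduce the error probability to $1/(3n^2)$ by $O(\log n)$ repetitions. Go through the edges, and delete an edge whenever the current graph without it is accepted. Suppose that $G$ has a $(k,l)$-tree and no call errs. Then the final graph still has a $(k,l)$-tree and each of its edges lies in every such tree, so its edges form one. We verify this before returning it.
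\end{proof}

\section{Spanning Trees with Many Internal Vertices}\label{sec:ist}

For completeness we also recover the \kIST{} bound of~\cite{BKKZ}, in the stronger form that follows by combining Theorem~\ref{thm:main} with the later work~\cite{BKKoutis}. The next lemma and its proof come from~\cite{BKKoutis}; we only adjust the arc weights to fit Lemma~\ref{lem:sieve}.

We use the directed Matrix--Tree Theorem~\cite{Tutte}. Give each ordered pair $(u,v)$ of vertices a weight $w_{u,v}$, with $w_{u,v}=0$ if $uv\notin E$. Let $M_s$ be the matrix indexed by $V\setminus\{s\}$ with entries $-w_{u,v}$ off the diagonal and $\sum_{u\in V}w_{u,v}$ at position $(v,v)$. Then $\det M_s$ is the sum, over the spanning trees of $G$ directed away from $s$, of the product of their arc weights.

\begin{lemma}\label{lem:ist}
\kIST{} can be solved in $O^*(2^k)$ time and polynomial space by a Monte-Carlo algorithm with no false positives.
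\end{lemma}

\begin{proof}
Try every $s\in V$. For $uv\in E$, put $w_{u,v}=x_{u,v}+x'_{u,v}y_u$ if $u\ne s$ and $w_{s,v}=x_{s,v}$, with separate variables $x,x'$ for each arc. Let $P$ be the part of $\det M_s$, over $\mathrm{GF}(2)$, of degree $k$ in $Z=\{y_u:u\in V\}$. It can be evaluated in polynomial time by scaling $Z$ with one indeterminate and interpolating.

Each term of the tree expansion records a spanning tree and a subset of its arcs, so no terms cancel. Hence $P$ has a $Z$-multilinear monomial if and only if, in some spanning tree rooted at $s$, at least $k$ vertices other than $s$ have a child. Such vertices are internal, and when $s$ is a leaf every internal vertex is of this kind. Now apply Lemma~\ref{lem:sieve}.
\end{proof}

\begin{theorem}
\kIST{} can be solved in $O^*(\min\{2^k,1.77^n\})$ time and polynomial space by a Monte-Carlo algorithm with no false positives.
\end{theorem}

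\begin{proof}
If $k\le0.82n$, use Lemma~\ref{lem:ist}. Otherwise use Theorem~\ref{thm:main} to look for an $(n,l)$-tree for each $l\le n-k<0.18n$. The bound follows from $1.657\cdot2^{0.09}<2^{0.82}<1.77$.
\end{proof}

\end{document}
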